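# Spin-dependent Wilson lines in TMDs: power counting and the solution of twist-three evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, with a boost-covariant regularization, the Pauli term in the Wilson lines leaves the twist-two and twist-three transverse-momentum-dependent parton densities (TMDs) unchanged to all orders. We construct a spin-dependent line that does act at twist three. Its renormalization is governed by the evolution equation of the quark-gluon-quark TMDs. We solve this one-loop equation for both helicity configurations and for momentum fractions of either sign, including the phases that mix T-even and T-odd distributions. The solution has a closed form at leading color. At $N_c=3$ it is a series in $1/N_c^2$ whose convergence we prove.

---

The quark field in a TMD is dressed with a lightlike Wilson line. Let $n\cdot a=a^+$ and $D_\mu=\partial_\mu+igA_\mu$, and let $s=+1$ for semi-inclusive DIS and $s=-1$ for Drell–Yan. The *minimal* line is

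$$
W(y)=\mathcal P\exp\Big[-ig\int_0^{s\infty}\!dz\,A^+(y+zn)\Big]. \tag{1}
$$

Cherednikov, Karanikas and Stefanis [1,2] proposed an *enhanced* line, which contains the Pauli term with $J_{\mu\nu}=\frac14[\gamma_\mu,\gamma_\nu]$:

$$
\mathcal W(y)=\mathcal P\exp\Big[-ig\int_0^{s\infty}\!dz\,\Big(A^++\frac1\ell J_{\mu\nu}F^{\mu\nu}\Big)(y+zn)\Big]. \tag{2}
$$

Their path has tangent vector $\ell n$, with $\ell$ set equal to the target momentum $P^+$. At one loop they found no change at twist two and an additional ultraviolet pole at twist three. They left the resulting evolution open.

The one-loop evolution equation of the twist-three quark-gluon-quark TMDs has since been derived [3,4] (see also [5]), and it underlies current higher-order calculations [6,7]. Rodini and Vladimirov [4] showed that at large $N_c$ the zeroth moments of one class of these TMDs evolve autonomously, while those of the other class do not. We know of no general solution.

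For *positive* momentum fractions, the large-$N_c$ kernel is the integrable Hamiltonian solved in the context of $B$ mesons by Braun, Manashov and Offen [8] and by Braun, Ji and Manashov [9]. The conserved charge, eigenfunctions and spectrum that we use in that region are theirs. In a TMD, however, either fraction can be negative. The kernel is then complex, the sectors feed one another, and the Hilbert-space expansion of [8,9] no longer applies.

In this paper we first determine which spin-dependent terms contribute at twist three. We then solve the evolution equation in all sectors. For massless quarks, the unsubtracted TMD at transverse separation $b$ is

$$
\mathcal F^\Gamma(x,b)=\frac12\int\frac{d\xi^-}{2\pi}\,e^{-ixP^+\xi^-}\,
\langle P|\,\overline{(\mathcal W\psi)}(\xi^-n+b)\,\Gamma\,(\mathcal W\psi)(0)\,|P\rangle . \tag{3}
$$

The transverse links at infinity are implied. The field strength vanishes on them [2], so they carry no Pauli term.

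Let $\Gamma$ have twist $\tau$, so that $\tau=2$ for $\gamma^+$ and $\tau=3$ for $\gamma^i$. We use a regularization covariant under longitudinal boosts, for instance dimensional regularization with a rapidity cutoff held at a fixed ratio to $P^+$. A boost sends $P^+\to e^\eta P^+$ and $\ell\to e^{-\eta}\ell$. It multiplies (3) by $e^{(2-\tau)\eta}$, because $\Gamma$ supplies $e^{(3-\tau)\eta}$ and $d\xi^-$ supplies $e^{-\eta}$. The term with $j$ Pauli insertions is proportional to $\ell^{-j}$. It must therefore have the form

$$
\mathcal F^\Gamma_j=(P^+)^{2-\tau}(\ell P^+)^{-j}f_j(x,b), \tag{4}
$$

with $f_j$ independent of $\ell$ and $P^+$. This holds at every loop order and for each ultraviolet pole. For $\ell=P^+$ the term has twist $\tau+2j$, so *the Pauli term changes neither the twist-two nor the twist-three TMDs*.

Equation (4) extends the twist-two statement of [1,2] to all orders, but it excludes their twist-three pole. That pole was obtained by averaging propagators along the plus direction with a normalization length of order $1/P^+$ (Eq. (4) of [2]). A length in that direction scales as $P^+$ under boosts, so the prescription is not covariant.

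The pattern sought in [1,2] is nevertheless realized by another spin coupling. With $k^+=xP^+$ and a profile function $\kappa$, we define

$$
\mathcal W_\kappa=\mathcal P\exp\Big[\int_0^{s\infty}\!dz\,\Big(-igA^++\frac{g\,\kappa(zk^+)}{2k^+}\,\gamma^+\gamma^iF^+{}_i\Big)(zn)\Big]. \tag{5}
$$

Because $\gamma^+\gamma^i\gamma^+=0$, the expansion in $\kappa$ stops at first order. Put $\chi=W\psi$ and $G_i=WF^+{}_iW^{-1}$, and let $\chi_\pm=\frac12\gamma^\mp\gamma^\pm\chi$. The Dirac equation gives the standard relation [10]

$$
2k^+\chi_-=-\gamma^+\gamma^i\Big(i\partial_i+g\int_0^{s\infty}\!dz\,G_i(zn)\Big)\chi_+ .
$$

Hence, for the component of total momentum $k^+$,

$$
(\mathcal W_\kappa\psi)_+=\chi_+,\qquad
(\mathcal W_\kappa\psi)_-=-\frac{\gamma^+\gamma^i}{2k^+}\Big[i\partial_i+g\int_0^{s\infty}\!dz\,(1-\kappa)\,G_i(zn)\Big]\chi_+ . \tag{6}
$$

The twist-two TMDs, and with them the parton-number interpretation, are exactly preserved. Each twist-three TMD consists of a derivative of a twist-two one and a quark-gluon term. For $\kappa=1$ the quark-gluon term vanishes. For every other profile, including the minimal line $\kappa=0$, we need its evolution.

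Replace $\chi_+(0)$ in the twist-two correlator by $gG_i(z_gn)\chi_+(z_qn)$. At fixed $x$ and $b$, write the result as $\int du\,e^{-ik^+(uz_g+\bar uz_q)}\Phi(u)$, where $\bar u=1-u$. The gluon fraction $u$ ranges over

$$
I=[\,1-1/|x|,\ 1/|x|\,].
$$

The projector $\frac12\gamma_i\gamma^j$ selects quark-gluon helicity $\frac12$, which we label $\epsilon=1$. Its complement selects helicity $\frac32$, labelled $\epsilon=0$. We also set $\delta=\epsilon+\frac12$ and $\sigma=s\,\mathrm{sgn}\,x$.

The quark-gluon term of (6) is proportional to $\langle C,\Phi\rangle\equiv\int_I du\,C(u)\Phi(u)$, with $\epsilon=1$ and $C(u)=\int_0^{\sigma\infty}dy\,(1-\kappa(y))e^{-iuy}$.

Divide $\Phi$ by the twist-two evolution factor, which also removes the Collins–Soper evolution [4]. Call the quotient $\phi_t$, where $t=(N_c/\beta_0)\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]\ge0$ and $\beta_0=\frac{11}3N_c-\frac23n_f$. Applied to plane waves, Eqs. (2.14)–(2.19) of [4] become

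$$
\frac{d}{dt}\langle C,\phi_t\rangle=-\big\langle(\mathcal H+N_c^{-2}\mathcal V)C,\phi_t\big\rangle,\qquad \mathcal H=H+\ln(u-i\sigma0), \tag{7}
$$

where

$$
\begin{aligned}
HC(u)={}&\int_0^1\frac{d\alpha}{\alpha}\big[2C(u)-\bar\alpha^2C(\bar\alpha u)-\bar\alpha\,C(u+\alpha\bar u)\big]\\
&-2\epsilon\int_0^1\!d\alpha\int_0^{\bar\alpha}\!d\beta\,\bar\alpha\,C(\bar\alpha u+\beta\bar u),
\end{aligned} \tag{8}
$$

$$
\begin{aligned}
\mathcal VC(u)={}&-\ln(\bar u-i\sigma0)\,C(u)-2\epsilon\int_0^1\!d\alpha\int_{\bar\alpha}^1\!d\beta\,\bar\alpha\,C(\bar\alpha u+\beta\bar u)\\
&+(1-\epsilon)\int_0^1\!d\alpha\,\bar\alpha\,C(1-\bar\alpha u).
\end{aligned} \tag{9}
$$

This equation is our input, and the conjugate correlator follows by complex conjugation. As a check, for $\epsilon=1$ and $0<u<1$ direct integration gives

$$
\mathcal H\,\frac1u=\frac1u,\qquad \mathcal V\,\frac1u=-\frac1u-\frac{\ln\bar u}{u^2},
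$$

in agreement with Eq. (43) of [6].

To state the solution, we define

$$
\begin{aligned}
R_\nu(u)&=u^{\nu-3/2}\,{}_2F_1(\nu+1-\delta,\nu+1+\delta;2\nu+1;u),\\
U_\nu(u)&=u^{\epsilon-2}\,{}_2F_1(1-\delta+\nu,1-\delta-\nu;2;-\bar u/u),\\
E(\nu)&=\psi(\tfrac32+\nu)+\psi(\tfrac32-\nu)-2\psi(1),\\
A(\nu)&=\frac{\Gamma(1+\nu+\delta)\Gamma(1+\nu-\delta)}{\Gamma(2\nu)},\qquad
B_p(\nu)=\frac{\Gamma(p+\frac32+\nu)\Gamma(p+\frac32-\nu)}{\Gamma(p+\frac52+\delta)\Gamma(p+\frac52-\delta)}.
\end{aligned} \tag{10}
$$

Powers of a negative $u$ are taken at $u-i\sigma0$. For $0<a<1$ let $w_a=|u|^{-a}+|\bar u|^{-a}$. By a *solution* we mean a family of measures $\phi_t$ on $I$ that obeys (7), integrated over $t$, for smooth $C$, and for which $\int w_a|\phi_t|$ is locally bounded in $t$ for some $a$.

**Our main result is the following.** Suppose that $\int w_{a_1}|\phi_0|<\infty$ for some $a_1\in(0,1)$.

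At leading color, where $\mathcal V$ is dropped, there is exactly one solution for all $t\ge0$. It is $\langle C,\phi_t\rangle=\langle T_tC,\phi_0\rangle$, where $T_t$ acts on monomials by

$$
T_tu^p=C_p(t,u),\qquad p=0,1,2,\dots, \tag{11}
$$

$$
C_p=\int_{\mathcal L}\frac{d\nu}{2\pi i}\,e^{-tE(\nu)}B_p(\nu)A(\nu)R_\nu(u)\qquad(u<\tfrac12,\ u\neq0), \tag{12}
$$

$$
C_p=\frac{2\epsilon\,e^{-t}B_p(\frac12)}{u}+2\int_0^\infty\!d\lambda\,\lambda(\lambda^2+\delta^2)\tanh(\pi\lambda)\,e^{-tE(i\lambda)}B_p(i\lambda)U_{i\lambda}(u)\qquad(u>0). \tag{13}
$$

The contour $\mathcal L$ runs upward along the two rays $\arg(\nu-\nu_0)=\mp\pi/4$, with $\frac12<\nu_0<\frac32$. The whole position-space correlator $\langle e^{-iuz},\phi_t\rangle$ is given by the same formulas with

$$
B_p(\nu)\ \to\ B_0(\nu)\;{}_2F_2\big(\tfrac32+\nu,\tfrac32-\nu;\ \tfrac52+\delta,\tfrac52-\delta;\ -iz\big). \tag{14}
$$

At finite $N_c$ there is exactly one solution for $t<a_1N_c^2$. For smooth $C$ it is given by the convergent series

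$$
\langle C,\phi_t\rangle=\sum_{k=0}^\infty\frac{(-1)^k}{N_c^{2k}}\int\limits_{0<t_k<\dots<t_1<t}\!\!\!dt_1\cdots dt_k\,
\big\langle T_{t_k}\mathcal V\,T_{t_{k-1}-t_k}\cdots\mathcal V\,T_{t-t_1}C,\ \phi_0\big\rangle . \tag{15}
$$

If $\phi_0$ is bounded or has only logarithmic singularities, $a_1$ can be taken arbitrarily close to 1. For $N_c=3$ the series then converges for $t<9$. By comparison, a fall of $\alpha_s$ by a factor of five gives $t<0.7$.

We prove this in six steps, using standard hypergeometric formulas [11]. Below, $K$ and $M$ denote constants.

*(i) The conserved charge.* For $0<u,v<1$, the off-diagonal kernel of $H$ is

$$
-\frac{v^2}{u^2}\Big[\frac1{u-v}+\epsilon(1+u)\Big]\quad(v<u),\qquad
-\frac{\bar v}{\bar u}\Big[\frac1{v-u}+\epsilon(1+v)\Big]\quad(v>u).
$$

Thus $H$ is symmetric with respect to the weight $u^2\bar u$. By (8), it preserves the degree $m$ of a polynomial and multiplies the leading coefficient by

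$$
h_m=\psi(J+\delta)+\psi(J-\delta)-2\psi(1),\qquad J=m+\tfrac52 .
$$

It is therefore diagonal in the Jacobi polynomials of that weight. So is $L=-u\bar u\,\partial^2-(3-5u)\partial$, with eigenvalues $l_m=m(m+4)$. Put

$$
Q=\tfrac12\{L,u\}+(\tfrac{15}4-\delta^2)u-\tfrac34
=-u^2\bar u\,\partial^2-u(4-6u)\partial+(\tfrac{25}4-\delta^2)u-\tfrac94 . \tag{16}
$$

Multiplication by $u$ is tridiagonal in the Jacobi basis. Between degrees $m$ and $m+1$, the matrix element of $Q$ is $J^2-\delta^2$ times that of $u$. Since

$$
(h_{m+1}-h_m)(J^2-\delta^2)=2J=l_{m+1}-l_m,
$$

we obtain $[H,Q]=[L,u]$. Differentiation gives $[Q,\ln u]=-2u\bar u\,\partial-(3-5u)=[L,u]$. Hence $[\mathcal H,Q]=0$ at every $u\ne0$. This holds on polynomials and, by approximation, on $C^3$ functions.

*(ii) The eigenvalue.* Both $R_\nu$ and $U_\nu$ solve $Qf=-\nu^2f$. The exponents at $u=1$ are $0$ and $-1$, and $U_\nu$ is the regular solution. The two functions are related by

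$$
A(\nu)R_\nu+A(-\nu)R_{-\nu}=A(\nu)A(-\nu)U_\nu,\qquad
|A(i\lambda)|^2=4\pi\lambda(\lambda^2+\delta^2)\tanh\pi\lambda . \tag{17}
$$

Let $|\mathrm{Re}\,\nu|<\frac32$ and $0<u\le1$. Cut $U_\nu(v)$ off smoothly at $v\sim\eta$ and apply (i). The factor $v^2$ in the kernel makes the cutoff terms vanish as $\eta\to0$. So $\mathcal HU_\nu$ solves the same differential equation. Being regular at $u=1$, it is a multiple of $U_\nu$, with a factor analytic in $\nu$.

To find this factor, take $0<\nu<\frac12$ and $u\to0$, where $U_\nu\propto u^q$ with $q=-\frac32-\nu$. Split the first line of (8) into $H_g$, containing $C(\bar\alpha u)$, and $H_q$, containing $C(u+\alpha\bar u)$, each with one term $C(u)$. Then $H_g$ contributes $\psi(q+3)-\psi(1)$. The operator $H_q+\ln u$ contributes

$$
\lim_{u\to0}\Big\{\int_u^1\frac{dv}{v-u}\big[1-(v/u)^q\big]+\ln u\Big\}=\psi(-q)-\psi(1).
$$

The double integral is suppressed by a factor $u$. Therefore $\mathcal HU_\nu=E(\nu)U_\nu$ throughout the strip. In particular, for $\epsilon=1$ we have $U_{1/2}=R_{1/2}=1/u$ and $E(\frac12)=1$.

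*(iii) Continuation to all sectors.* The function $B_p(\nu)$ is a polynomial divided by $\cos\pi\nu$. In the right half-plane, away from the real axis, $e^{-tE(\nu)}$ and $4^\nu A(\nu)$ are bounded by powers of $|\nu|$.

For $\mathrm{Re}\,\nu>\frac12$, Euler's integral gives

$$
A(\nu)R_\nu(u)=\frac{2\nu(\nu+\delta)}{u^{3/2}}\int_0^1\frac{dy\;\bar y^{\,\delta-1}}{y^\delta(1-uy)^{1+\delta}}\,X^\nu,\qquad X=\frac{uy\bar y}{1-uy}. \tag{18}
$$

For $\mathrm{Re}\,u<\frac12$ and $|\arg u|\le\pi$, we have $|\arg X|\le\pi$, and $|X|$ stays locally uniformly below 1. The factor $1/\cos\pi\nu$ compensates the phase of $X^\nu$, and $|X|^{\mathrm{Re}\,\nu}$ decays along $\mathcal L$. So (12) converges exponentially, up to and including both sides of the negative axis. Near $u=0$, locally uniformly in $t$,

$$
|C_p|+|u\,\partial_uC_p|+|\partial_tC_p|\le K|u|^{\nu_0-3/2}, \tag{19}
$$

where $\nu_0$ may be taken arbitrarily close to $\frac32$.

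For (13) we use a Mehler-type representation, familiar from the theory of Jacobi functions [12]:

$$
U_\nu(u)=\frac2\pi\,u^{\epsilon-2}\int_0^1dy\,\sqrt{\bar y/y}\;f(r),\qquad \sinh^2r=y\bar u/u . \tag{20}
$$

Here $f={}_2F_1(1-\delta+\nu,1-\delta-\nu;\frac12;-\sinh^2r)$ is elementary:

$$
f=\frac{\cosh2\nu r}{\cosh r}\quad(\epsilon=0),\qquad
f=\cosh r\cosh2\nu r-\frac{\sinh r\sinh2\nu r}{2\nu}\quad(\epsilon=1).
$$

On compact subsets of the plane cut along $(-\infty,0]$, $|\mathrm{Im}\,r|$ stays below $\pi/2$. Thus $U_{i\lambda}=O(e^{(\pi-\eta)\lambda})$ for some $\eta>0$, and (13) is holomorphic in the cut plane, which includes $u\ge1$.

For $0<u\le1$, Eq. (20) also gives $|U_{i\lambda}|\le Ku^{-2}$ uniformly in $\lambda$. We may therefore apply $\mathcal H$ under the integral. By (ii), the function (13) obeys

$$
\partial_tC_p=-\mathcal HC_p \tag{21}
$$

on $(0,1)$.

We next identify (12) with (13). For $\mathrm{Re}\,\nu\ge0$, the ratio of successive coefficients in the series for $R_\nu$ satisfies

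$$
\frac{|(\nu+j)^2-\delta^2|}{j\,|2\nu+j|}\le\frac{|\nu|+j+3}{j}.
$$

The hypergeometric factor is therefore bounded by $(1-|u|)^{-|\nu|-4}$. For small $u>0$, this allows us to move $\mathcal L$ to the imaginary axis. We cross only the pole of $A$ at $\nu=\frac12$, which is present for $\epsilon=1$ and has residue 2. Combining $\pm\lambda$ by (17) gives (13).

The two formulas thus define one holomorphic function on the cut plane. All arguments in (8) lie in the triangle with vertices $0,1,u$, so (21) extends to that plane by analyticity. By (19) and dominated convergence, it also holds at $u-i\sigma0$ for $u<0$.

*(iv) The initial condition.* At $t=0$ and small $u$, the same coefficient bound lets us close $\mathcal L$ to the right. The poles at $\nu=p+\frac32+j$, $j\ge0$, give a convergent power series that starts with $u^p$.

The recurrence $B_{p+1}/B_p=[(p+\frac32)^2-\nu^2]/[(p+\frac52)^2-\delta^2]$ implies

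$$
QC_p=-(p+\tfrac32)^2C_p+\big[(p+\tfrac52)^2-\delta^2\big]C_{p+1}. \tag{22}
$$

By (16), the monomials $u^p$ obey the same relation. Hence so does $D_p=C_p(0,u)-u^p$.

Suppose that $D_p=d_pu^{p+j}+O(u^{p+j+1})$ for all $p$ and some $j\ge1$. This is true for $j=1$. The coefficient of $u^{p+j}$ in (22) gives $j(2p+3+j)d_p=0$. By induction $D_p=0$, and by analyticity $C_p(0,u)=u^p$ everywhere.

*(v) A maximum principle.* We claim that, on $I\setminus\{0,1\}$,

$$
Hw_a+w_a\ln|u|\ge-Mw_a, \tag{23}
$$

with $M$ uniform for $a$ in compact subsets of $(0,1)$.

The functions $H_g|u|^{-a}$ and $H_q|\bar u|^{-a}$ are positive. For the other two terms, let

$$
\Lambda(\xi)=\int_0^\xi\frac{dy}{y}\big(1-|1+y|^{-a}\big).
$$

This function is continuous and equals $\ln|\xi|+O(1)$ at large $|\xi|$. Replacing the prefactors $\bar\alpha$ and $\bar\alpha^2$ by 1 gives

$$
H_q|u|^{-a}\ge|u|^{-a}\Lambda(\bar u/u)\ge-|u|^{-a}(\ln|u|+M),
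$$

$$
H_g|\bar u|^{-a}\ge|\bar u|^{-a}\Lambda(u/\bar u)\ge-M|\bar u|^{-a}.
$$

The double integral of $w_a$ is bounded, because $\max(|u|,|\bar u|)\ge\frac12$. Finally, $|\bar u|^{-a}\big|\ln|u|\big|\le Mw_a$. Adding these estimates proves (23).

Let $Y(t,u)$ be a finite combination of the $C_p$, and set $y=e^{-M't}Y/w_a$ with $M'>M$. By (iii), $y$ is continuous and vanishes at $u=0,1$. Suppose that $|y|$ attains a nonzero maximum over $[0,T]\times I$ at a positive time. Choose the overall phase so that $y>0$ there.

The off-diagonal kernel of $H$ is negative. At the maximum we therefore have

$$
\mathrm{Re}\,\mathcal HY\ge (Y/w_a)(Hw_a+w_a\ln|u|)\ge-MY .
$$

By (21), $\mathrm{Re}\,\partial_ty<0$ there, which is impossible. With $\|C\|_a=\sup_I|C|/w_a$, we conclude that

$$
\|T_tC\|_a\le e^{Mt}\|C\|_a . \tag{24}
$$

*(vi) Existence, uniqueness and the series.* Let $X_a$ be the space of functions for which $C/w_a$ is continuous on $I$ and vanishes at $u=0,1$. Polynomials are dense in $X_a$, so $T_t$ extends to it. The dual space consists of the measures with $\int w_a|\phi|<\infty$.

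Approximate $C_p(t',u)$ by polynomials and apply the argument of (v) to the difference of the evolved functions. This gives $T_{t+t'}=T_tT_{t'}$. Consequently $\partial_tT_tC=-T_t\mathcal HC$ for polynomials, and $\langle T_tC,\phi_0\rangle$ defines a solution at leading color.

Conversely, let $\phi_t$ be any solution of (7). By (19), $C_p$ is an admissible test function. Indeed, cutting it off at $|u|\sim\eta$ changes $\mathcal HC_p$ and $\mathcal VC_p$ by terms that are uniformly $O(w_a)$ and vanish pointwise as $\eta\to0$. Differentiating $\langle T_{t-t'}C,\phi_{t'}\rangle$ with respect to $t'$ then gives

$$
\langle C,\phi_t\rangle=\langle T_tC,\phi_0\rangle-\frac1{N_c^2}\int_0^tdt'\,\langle\mathcal VT_{t-t'}C,\phi_{t'}\rangle . \tag{25}
$$

Without $\mathcal V$, this proves uniqueness at leading color.

Formula (14) follows by summing the Taylor series of $e^{-iuz}$, which converges in $X_a$. The sum can be taken under the integrals because, for any $0<\eta<1$,

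$$
|B_p/B_0|\le\binom{|\nu|+p+1}{p}^2\le\eta^{-2p}(1-\eta)^{-2|\nu|-4}.
$$

For finite $N_c$ we use Ovsyannikov's method of a scale of norms [13]. The integrals in (9) are bounded operators on $X_a$. For $|\bar u|\le1$ we have $|\bar u|^\eta\big|\ln|\bar u|\big|\le1/(e\eta)$. Hence

$$
\|\mathcal VC\|_{a+\eta}\le\Big(\frac1{e\eta}+M\Big)\|C\|_a .
$$

Fix $0<a_0<a_1$ and put $\Delta=a_1-a_0$. In the $k$-th term of (15), take $\eta=\Delta/k$ for each factor $\mathcal V$. By (24) and $k!\ge(k/e)^k$, that term is at most $\|C\|_{a_0}\int w_{a_1}|\phi_0|$ times

$$
\frac{e^{Mt}}{k!}\Big(\frac t{N_c^2}\Big)^k\Big(\frac k{e\Delta}+M\Big)^k\le e^{M(t+e\Delta)}\Big(\frac{t}{N_c^2\Delta}\Big)^k . \tag{26}
$$

Since $a_0$ can be arbitrarily small, the series converges for $t<a_1N_c^2$. Its sum obeys (25), and therefore (7).

For the difference of two solutions, iterating (25) leaves only a remainder, which obeys the same type of bound. The difference thus vanishes on a time interval of fixed length, and by repetition on the whole range. This completes the proof.

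Let us mention two consequences. First, the sector $u<0$ carries a branch of anomalous dimensions that has no counterpart for positive fractions. Define

$$
S_\nu(u)=\theta(-u)\,|u|^{\nu-3/2}\,{}_2F_1(\nu+1-\delta,\nu+1+\delta;2\nu+1;u).
$$

For large $\mathrm{Re}\,\nu$, step (i) applies to $S_\nu$. The function $\mathcal HS_\nu$ vanishes for $u>0$, solves $Qf=-\nu^2f$ for $u<0$, and tends to zero at the origin. It is therefore a multiple of $S_\nu$.

As $u\to0^-$, $H_g$ contributes $\psi(\nu+\frac32)-\psi(1)$, and $H_q$ contributes $\psi(\nu-\frac12)-\psi(1)-\ln|u|$. Continuing in $\nu$, we find at leading color, for $\mathrm{Re}\,\nu\ge\frac32$,

$$
\langle S_\nu,\phi_t\rangle=e^{i\pi\sigma t}\,e^{-t[\psi(\nu+3/2)+\psi(\nu-1/2)-2\psi(1)]}\,\langle S_\nu,\phi_0\rangle . \tag{27}
$$

The phase reverses between semi-inclusive DIS and Drell–Yan. It rotates the T-even and T-odd parts of these moments into each other by the angle $\pi t$. The simplest case is $\epsilon=1$, $\nu=\frac32$, for which $\int_{u<0}du\,\phi_t(u)/\bar u\propto e^{-3t/2+i\pi\sigma t}$.

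Second, the terms that prevent the zeroth moments from evolving autonomously are now determined. For $\epsilon=0$ one has $\mathcal H\,u^{-1}=u^{-1}-\ln u/\bar u$. For $\epsilon=1$ the obstruction is the function $\mathcal V\,u^{-1}$ given after (9). Both extra terms belong to every $X_a$, so their matrix elements at any scale follow from (11)–(15).

To conclude, the Pauli term (2) is absent at twists two and three to all orders, while the line (5) changes the twist-three TMDs and leaves the twist-two ones intact. Equations (11)–(15) solve the one-loop evolution of the twist-three quark TMD correlators over their whole support. We have not treated the two-loop kernel, the twist-four renormalization of (2), or the additional rapidity subtraction needed to define the zeroth moments themselves [4,6].

**References**

[1] I. O. Cherednikov, A. I. Karanikas and N. G. Stefanis, arXiv:1108.4612.

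[2] I. O. Cherednikov, A. I. Karanikas and N. G. Stefanis, arXiv:1004.3697.

[3] A. Vladimirov, V. Moos and I. Scimemi, arXiv:2109.09771. For the corresponding anomalous dimension in soft-collinear effective theory, see M. Beneke, M. Garny, R. Szafron and J. Wang, arXiv:1808.04742.

[4] S. Rodini and A. Vladimirov, arXiv:2204.03856.

[5] *Evolution of unpolarized transverse momentum dependent parton distributions of twist-3*, arXiv:2409.09667.

[6] Z. Xu and A.-P. Chen, arXiv:2612.01598.

[7] S.-Z. Chen and A.-P. Chen, arXiv:2612.24675.

[8] V. M. Braun, A. N. Manashov and N. Offen, arXiv:1507.03445.

[9] V. M. Braun, Y. Ji and A. N. Manashov, arXiv:1703.02446 and arXiv:1804.06289.

[10] P. J. Mulders and R. D. Tangerman, Nucl. Phys. B 461 (1996) 197; A. Vladimirov, arXiv:2307.13054.

[11] A. Erdélyi et al., *Higher Transcendental Functions*, Vol. 1, Ch. 2 (McGraw-Hill, 1953).

[12] T. H. Koornwinder, in *Special Functions: Group Theoretical Aspects and Applications* (Reidel, 1984), p. 1.

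[13] L. V. Ovsyannikov, Dokl. Akad. Nauk SSSR 163 (1965) 819.
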